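\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\rS}{\mathrm S}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\srank}{srank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The symmetric rank of symmetric tensors\\ of small rank excess}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cS\in\rS^d\F^n$, $d\ge3$, and let $A(\cS)$ be its unfolding. We show that the rank
and the symmetric rank of $\cS$ coincide if $\rank\cS\le\rank A(\cS)+2d-5$ and
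$|\F|\ge 2d-2$. In this generality the constant $2d-5$ is optimal for infinitely many $d$.
Over $\C$ we raise it to $4$ for $d=3$ and to $5$ for $d=4$, and we prove that the two ranks
coincide on all of $\rS^3\C^5$ and $\rS^4\C^3$. The proofs rest on a partition of an
arbitrary decomposition of $\cS$ into symmetric subsums, in which a subsum with unfolding
rank $m$ has at least $(d-1)(m-1)+1$ terms.
\end{abstract}

\section{Introduction}

Let $\F$ be a field, let $d\ge3$, and write $\rS^d\F^n$ for the space of tensors in
$\otimes^d\F^n$ that are fixed by all permutations of the $d$ modes. Put $[r]=\{1,\dots,r\}$.
A \emph{decomposition} of $\cS\in\rS^d\F^n$ is an expression
\begin{equation}\label{dec}
\cS=\sum_{i=1}^r\cT_i,\qquad \cT_i=\otimes_{j=1}^d x_{j,i},\qquad x_{j,i}\in\F^n\setminus\{0\}.
\end{equation}
The least possible $r$ is $\rank\cS$, and a decomposition of this length is \emph{minimal}.
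If each $\cT_i$ is required to have the form $c\,v^{\otimes d}$, the least possible $r$ is
the symmetric rank $\srank\cS$. Comon's conjecture \cite{CGLM} is the assertion
$\srank\cS=\rank\cS$.

Let $A_s(\cS)$ be the $n^s\times n^{d-s}$ matrix obtained from $\cS$ by using the first $s$
modes as the row index, and let $A(\cS)=A_1(\cS)$. The column space $U$ of $A(\cS)$ satisfies
$\cS\in\rS^dU$, and both ranks can be computed in $U$. The \emph{excess} of $\cS$ is
\[
e(\cS)=\rank\cS-\rank A(\cS)\ge0 .
\]

The main theorem of Friedland \cite[Theorem 1.1]{Fri16} states that $\srank\cS=\rank\cS$ if
$e(\cS)\le1$ and $|\F|\ge3$. Zhang, Huang and Qi \cite{ZHQ} obtained the equality when
$\rank\cS\le d$, and for binary forms; see \cite{ZHSX} for work over arbitrary fields.
Seigal \cite{Sei} proved it on $\rS^3\C^4$, and for complex cubics with $\srank\cS\le7$.
Recently Li \cite{Li} proved it for $d=3$, $\F=\R$ and $e(\cS)\le3$. The conjecture is false
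in general. Counterexamples have been built by a method of Shitov \cite{Shi}; their history
is given by Lovitz \cite{Lov}, whose example in $\rS^3\C^{27}$ has rank $55$, and thus
excess $28$.

We prove that the admissible excess grows linearly with the order.

\begin{theo}\label{main}
Let $d\ge3$ and $\cS\in\rS^d\F^n$.
\begin{enumerate}
\item If $\rank\cS\le\rank A(\cS)+d-3$, then all terms of every minimal decomposition of
$\cS$ are symmetric. Here $\F$ is arbitrary.
\item If $\rank\cS\le\rank A(\cS)+2d-5$ and $|\F|\ge2d-2$, then $\srank\cS=\rank\cS$.
\item Let $\F=\C$. If $d=3$ and $\rank\cS\le\rank A(\cS)+4$, or if $d=4$ and
$\rank\cS\le\rank A(\cS)+5$, then $\srank\cS=\rank\cS$.
\end{enumerate}
\end{theo}

As consequences, the bound $\rank\cS\le d$ of \cite{ZHQ} becomes $\rank\cS\le 2d-2$, and the
results of \cite{Sei} extend to $\rS^3\C^5$ and to $\srank\cS\le11$. For real cubics we do not
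improve the range of \cite{Li}. Parts 1 and 2 contain every case of \cite[Theorem 1.1]{Fri16}
except $d=|\F|=3$, and in that case the statement fails (\S\ref{small}).

All three parts come from the following structure theorem, which involves no restriction on
the field or on the rank. For $B\subseteq[r]$ put $\cS_B=\sum_{i\in B}\cT_i$.

\begin{theo}\label{blocks1}
For every decomposition \eqref{dec} of a symmetric tensor there is a partition of $[r]$ such
that, for each part $B$, the tensor $\cS_B$ is symmetric and
\[
|B|\ge(d-1)\bigl(\rank A(\cS_B)-1\bigr)+1 .
\]
\end{theo}

The paper is arranged as follows. In \S2 we prove a relative form of the splitting theorem of
Lovitz and Petrov, and a variant with a skew-symmetric factor. In \S3 we deduce
Theorem~\ref{blocks1}, together with its analog for $A_s(\cS)$. In \S4 we treat $\rS^d\F^2$.
In \S5 we prove parts 1 and 2 of Theorem~\ref{main}, again for all $A_s(\cS)$ with $s<d/2$.
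In \S6 we show that every tensor in $\rS^3\C^5$ has symmetric rank at most $9$. In \S7 we
collect the results over $\C$, including part 3. In \S8 we discuss sharpness.

\section{The splitting theorem}

For a finite family of vectors $(v_i)_{i\in E}$ and $I,J\subseteq E$ put
\[
\rho_v(I)=\dim\spn(v_i:i\in I),\qquad \rho_v(I\,|\,J)=\rho_v(I\cup J)-\rho_v(J).
\]
Thus $\rho_v(I\,|\,J)$ is the dimension of the span of the $v_i$, $i\in I$, modulo the span of
the $v_i$, $i\in J$. It does not increase when $J$ is enlarged.

A family $(t_i)_{i\in E}$ of nonzero vectors is \emph{connected} if $E$ has no partition into
two nonempty sets whose spans intersect trivially. By repeated splitting, every family of
nonzero vectors is partitioned into connected \emph{components}, whose spans form a direct sum.

Let $(t_i)_{i\in E}$ be connected and $\emptyset\ne J\subsetneq E$. An \emph{ear} of $J$ is an
inclusion-minimal set $I\subseteq E\setminus J$ such that
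\[
\spn(t_i:i\in I)\cap\spn(t_i:i\in J)\ne0 .
\]
Ears exist by connectedness. By minimality the $t_i$, $i\in I$, are linearly independent, and
every nonzero vector of the intersection involves all of them. Hence the intersection is
spanned by one vector $\sum_{i\in I}c_it_i$ with all $c_i\ne0$, and
\begin{equation}\label{ear}
\rho_t(I\,|\,J)=|I|-1 .
\end{equation}
One can pass from $J$ to $E$ by adjoining ears one after another. The use of ears for families
of product tensors is due to Lovitz and Petrov \cite{LP}.

We shall use Sylvester's inequality $\rank XY\ge\rank X+\rank Y-k$, where $k$ is the number of
columns of $X$.

\begin{lemma}\label{syl}
Let $U,W$ be subspaces of two vector spaces, and suppose that
$\omega=\sum_{i\in I}u_i\otimes v_i$ is a nonzero element of $U\otimes W$. Let $a$ be the
dimension of $\spn(u_i:i\in I)$ modulo $U$, and $b$ that of $\spn(v_i:i\in I)$ modulo $W$. Then
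\[
|I|\ge a+\rho_v(I)\ge a+b+1 .
\]
\end{lemma}

\begin{proof}
Reducing the first factor modulo $U$ gives $\sum\bar u_i\otimes v_i=0$, so the first
inequality is Sylvester's. The row space of $\omega$ is a nonzero subspace of
$W\cap\spn(v_i:i\in I)$, which gives the second.
\end{proof}

Write $y\wedge z=y\otimes z-z\otimes y$. In every characteristic, a nonzero linear combination
of such tensors is an alternating matrix, and so has rank at least $2$.

\begin{lemma}\label{split}
\begin{enumerate}
\item Let the family $t_i=u_{1,i}\otimes\dots\otimes u_{k,i}$, $i\in E$, be connected. Then
each family $(u_{j,i})_{i\in E}$ is connected, and for $\emptyset\ne J\subseteq E$
\[
\rho_t(E\,|\,J)\ge\sum_{j=1}^k\rho_{u_j}(E\,|\,J).
\]
\item Let the family $w_i=y_i\wedge z_i$, $i\in E$, be connected. Then
\[
\dim\spn(y_i,z_i:i\in E)\le\rho_w(E)+1 .
\]
\end{enumerate}
\end{lemma}

For $|J|=1$, part 1 is the splitting theorem of \cite{LP}.

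\begin{proof}
\emph{1.} By induction it suffices to treat $t_i=u_i\otimes v_i$. A partition which splits
$(u_i)$ or $(v_i)$ also splits $(t_i)$, so both families are connected. Let $I$ be an ear of
$J$. The nonzero vector $\sum_{i\in I}c_iu_i\otimes v_i$ lies in
$\spn(u_i:i\in J)\otimes\spn(v_i:i\in J)$. By \eqref{ear} and Lemma~\ref{syl},
\[
\rho_t(I\,|\,J)=|I|-1\ge\rho_u(I\,|\,J)+\rho_v(I\,|\,J).
\]
Add these inequalities along a sequence of ears leading from $J$ to $E$.

\emph{2.} Put $U_J=\spn(y_i,z_i:i\in J)$. If $|J|=1$ then $\dim U_J=2=\rho_w(J)+1$. Let $I$ be
an ear of a nonempty set $J$, and let $a=\dim U_{I\cup J}-\dim U_J$. The nonzero vector
$\sum_{i\in I}c_i(y_i\otimes z_i-z_i\otimes y_i)$ lies in $U_J\otimes U_J$. It has $2|I|$
terms, whose left factors and right factors both span $U_I$. Lemma~\ref{syl} gives
$2|I|\ge2a+1$. Hence $a\le|I|-1=\rho_w(I\,|\,J)$. Now add along a sequence of ears.
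\end{proof}

The next lemma is the main step. The $z_i$ do not appear in its conclusion. This will let us
use one set function for several permutations of the modes.

\begin{lemma}\label{key}
Let $y_i,z_i$ lie in a vector space $V$, and let the family $t_i=p_i\otimes(y_i\wedge z_i)$,
$i\in E$, be connected. Then for $\emptyset\ne J\subseteq E$
\[
|E\setminus J|\ge\rho_p(E\,|\,J)+\rho_y(E\,|\,J).
\]
\end{lemma}

\begin{proof}
The hypothesis and the conclusion depend only on dimensions of spans. So we may extend the
field and assume it infinite. It suffices to show that every ear $I$ of $J$ satisfies
$|I|\ge\rho_p(I\,|\,J)+\rho_y(I\,|\,J)$.

Put $w_i=y_i\wedge z_i$. Let $P,Y,W$ be the spans of the $p_i$, the $y_i$ and the $w_i$ with
$i\in J$. The nonzero vector $\sum_{i\in I}c_ip_i\otimes w_i$ lies in $P\otimes W$, so
Lemma~\ref{syl} gives $|I|\ge\rho_p(I\,|\,J)+\rho_w(I)$. It remains to prove
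\begin{equation}\label{yw}
\rho_y(I\,|\,J)\le\rho_w(I).
\end{equation}

Let $I_1,\dots,I_m$ be the components of $(w_i)_{i\in I}$. Put
$U_b=\spn(y_i,z_i:i\in I_b)$ and $N=\sum_b\dim U_b$. By part 2 of Lemma~\ref{split},
\begin{equation}\label{Nm}
N-m\le\sum_{b=1}^m\rho_w(I_b)=\rho_w(I).
\end{equation}
The $t_i$, $i\in I$, are independent, so $\sum_{i\in I_b}c_ip_i\otimes w_i\ne0$ for every $b$.
Since the field is infinite, there is one linear functional $\phi$ such that
\[
\eta_b=\sum_{i\in I_b}c_i\phi(p_i)w_i\in U_b\otimes U_b
\]
is nonzero for all $b\in[m]$. We have $\sum_b\eta_b\in W$.

Let $\pi:U_1\oplus\dots\oplus U_m\to V/Y$ be the natural map on the external direct sum, and
let $\eta$ be the $N\times N$ block diagonal matrix with blocks $\eta_b$. Then
$\rank\eta\ge2m$. The matrix $\pi\eta\pi^\top$ is the image of $\sum_b\eta_b$ in
$(V/Y)\otimes(V/Y)$. It is zero, because $y_i\wedge z_i$ maps to zero for $i\in J$. Two
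applications of Sylvester's inequality give
\[
0=\rank(\pi\eta\pi^\top)\ge2\rank\pi+2m-2N .
\]
Hence $\rho_y(I\,|\,J)\le\rank\pi\le N-m$, and \eqref{yw} follows from \eqref{Nm}.
\end{proof}

\section{Symmetric subsums}

Theorem~\ref{blocks1} is the case $s=1$ of the next theorem. As in \cite{Fri16} and \cite{Li},
the symmetry of $\cS$ enters through the identities $\sum_i(\cT_i-\tau\cT_i)=0$, where $\tau$
exchanges modes. Bounds on the span of the planes of the resulting bivectors are also used
in \cite{Li}.

\begin{theo}\label{blocks}
Let $1\le s<d/2$. For every decomposition \eqref{dec} of $\cS\in\rS^d\F^n$ there is a
partition of $[r]$ such that, for each part $B$, the tensor $\cS_B$ is symmetric and
\begin{equation}\label{blockineq}
|B|\ge\rank A_s(\cS_B)+(d-2s)\bigl(\rank A(\cS_B)-1\bigr).
\end{equation}
\end{theo}

\begin{proof}
It suffices to find one nonempty $B$ with these two properties. The remaining terms then have
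a symmetric sum, and we conclude by induction on $r$.

Divide the modes into the three nonempty sets
\[
[s],\qquad M=\{s+1,\dots,d-s\},\qquad D=\{d-s+1,\dots,d\}.
\]
Let $\cG$ consist of $[s]$ and the singletons $\{j\}$, $j\in M$. For $G\subseteq[d]$ put
$x_{G,i}=\otimes_{j\in G}x_{j,i}$, and write $\rho_G$ for the function $\rho$ of the family
$(x_{G,i})_{i\in[r]}$. Define
\[
\delta(B)=|B|-\sum_{G\in\cG}\rho_G(B),\qquad \emptyset\ne B\subseteq[r].
\]
Among the nonempty sets which maximize $\delta$, choose $B$ of largest cardinality. Every
singleton has $\delta=-(d-2s)$. Therefore
\[
|B|\ge\rho_{[s]}(B)+\sum_{j\in M}\bigl(\rho_{\{j\}}(B)-1\bigr).
\]
The number $\rho_G(B)$ is at least the rank of the unfolding of $\cS_B$ with row modes $G$.
So \eqref{blockineq} holds once we know that $\cS_B$ is symmetric.

Take $G\in\cG$ and $H\subseteq D$ with $|H|=|G|$. Let $\tau$ exchange $G$ with $H$, preserving
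the order within these sets and fixing the other modes. After a reordering of the modes,
\[
t_i:=\cT_i-\tau\cT_i=p_i\otimes(x_{G,i}\wedge x_{H,i}),
\]
where $p_i$ is the tensor product of the $x_{G',i}$ with $G'\in\cG\setminus\{G\}$ and the
$x_{j,i}$ with $j\in D\setminus H$. Since $\cS$ is symmetric, $\sum_{i=1}^rt_i=0$. Hence
$\sum_{i\in E}t_i=0$ for every component $E$ of the family of nonzero $t_i$.

Suppose that such a component $E$ meets $B$, and put $J=E\cap B$. By part 1 of
Lemma~\ref{split} the family $(p_i)_{i\in E}$ is connected. Apply Lemma~\ref{key}, and then
part 1 of Lemma~\ref{split} to $(p_i)_{i\in E}$. This gives
\[
|E\setminus B|\ge\rho_p(E\,|\,J)+\rho_G(E\,|\,J)
\ge\sum_{G'\in\cG}\rho_{G'}(E\,|\,J)\ge\sum_{G'\in\cG}\rho_{G'}(E\,|\,B).
\]
In other words $\delta(B\cup E)\ge\delta(B)$. By the choice of $B$ we get $E\subseteq B$. So
$B$ is a union of components and of indices with $t_i=0$. Thus $\sum_{i\in B}t_i=0$, that is,
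$\tau\cS_B=\cS_B$.

We have shown that $\cS_B$ is fixed by the transpositions $(j\;l)$ with $j\in M$, $l\in D$,
and by the exchange of $[s]$ with $D$. By conjugation it is also fixed by $(j\;l)$ for
$j\in M$, $l\in[s]$. These transpositions generate all permutations of $[d]$.
\end{proof}

\begin{corol}\label{sum}
Let $\cS\in\rS^d\F^n\setminus\{0\}$ and $1\le s<d/2$. The terms of any minimal decomposition
of $\cS$ can be grouped into nonzero symmetric tensors $\cS_1,\dots,\cS_k$ such that
$\rank\cS=\sum_a\rank\cS_a$ and, with $n_a=\rank A(\cS_a)$,
\begin{equation}\label{excess}
(d-2s)\sum_{a=1}^k(n_a-1)\le\rank\cS-\rank A_s(\cS).
\end{equation}
For $s=1$ one has in addition $\rank\cS_a\ge(d-1)(n_a-1)+1$ for each $a$.
\end{corol}

\begin{proof}
Take the subsums given by Theorem~\ref{blocks}. A subsum of a minimal decomposition is
minimal, so $\rank\cS_B=|B|$. Add the inequalities \eqref{blockineq} and use
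$\rank A_s(\cS)\le\sum_a\rank A_s(\cS_a)$.
\end{proof}

Note that $\srank\cS=\rank\cS$ as soon as $\srank\cS_a=\rank\cS_a$ for all $a$. If $n_a=1$,
then $\cS_a$ is a symmetric tensor of rank one, and it is a single term of the decomposition.

\section{The case $\rS^d\F^2$}

\begin{theo}\label{binary}
Let $d\ge3$, $|\F|\ge2d-2$ and $\cS\in\rS^d\F^2$. Then $\rank\cS=\srank\cS\le d$.
\end{theo}

Over $\C$ the inequality is classical, and the equality is \cite[Corollary 3.12]{ZHQ}. Over
finite fields the inequality is closely related to the results of Seroussi and Roth \cite{SR}
on extensions of Reed--Solomon codes.

\begin{proof}
Let $\cS\ne0$, and view $\cS$ as a multilinear form on $(\F^2)^*$. As $d\ge3$, every entry of
$\cS$ has two equal indices. So every entry occurs as a coefficient of the polynomial
$\cS(f_1,\dots,f_{d-1},f_1)$, which is therefore nonzero. Consequently
\[
\Pi(f_1,\dots,f_{d-1})=\prod_{1\le j<k\le d-1}\det(f_j,f_k)\;
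\prod_{j=1}^{d-1}\cS(f_1,\dots,f_{d-1},f_j)
\]
is a nonzero polynomial, homogeneous of degree $2d-2$ in each $f_j$. The projective line over
$\F$ has more than $2d-2$ points. Specializing the $f_j$ one at a time, we find values over
$\F$ with $\Pi\ne0$. Choose $f_d\ne0$ with $\cS(f_1,\dots,f_d)=0$. Since $\Pi\ne0$, the
functionals $f_1,\dots,f_d$ are pairwise independent.

Let $v_j$ span $\ker f_j$. The functional $\cT\mapsto\cT(f_1,\dots,f_d)$ on the
$(d+1)$-dimensional space $\rS^d\F^2$ is nonzero, as one sees on $v^{\otimes d}$ for a vector
$v$ proportional to no $v_j$. Its kernel contains the $d$ independent tensors
$v_j^{\otimes d}$, and so is spanned by them. It also contains $\cS$. Thus $\srank\cS\le d$.

Now apply Corollary~\ref{sum} with $s=1$. Each $n_a$ is $1$ or $2$. If $n_a=2$, then
$\rank\cS_a\ge d\ge\srank\cS_a$. Hence $\srank\cS=\rank\cS$.
\end{proof}

\section{The case $\rank\cS\le\rank A(\cS)+2d-5$}

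Parts 1 and 2 of Theorem~\ref{main} are the case $s=1$ of the following theorem. For an
earlier criterion of a related kind, which assumes that the $\lfloor d/2\rfloor$-th powers of
the vectors in a symmetric decomposition are independent, see \cite{BBCG}.

\begin{theo}\label{higher}
Let $\cS\in\rS^d\F^n$ and $1\le s<d/2$.
\begin{enumerate}
\item If $\rank\cS<\rank A_s(\cS)+(d-2s)$, then all terms of every minimal decomposition of
$\cS$ are symmetric.
\item If $\rank\cS<\rank A_s(\cS)+2(d-2s)$ and $|\F|\ge2d-2$, then $\srank\cS=\rank\cS$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $\cS\ne0$ and apply Corollary~\ref{sum} to a minimal decomposition. In case 1,
\eqref{excess} forces $n_a=1$ for all $a$. In case 2 it forces $n_a\le2$ for all $a$, so
Theorem~\ref{binary} applies to every $\cS_a$.
\end{proof}

\begin{corol}
Let $|\F|\ge2d-2$ and $\cS\in\rS^d\F^n$. If $\rank\cS\le2d-2$ or $\srank\cS\le2d-1$, then
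$\srank\cS=\rank\cS$.
\end{corol}

\begin{proof}
Suppose that $\rank\cS<\srank\cS$. Then $\rank A(\cS)\ge3$ by Theorem~\ref{binary}, and
$e(\cS)\ge2d-4$ by Theorem~\ref{higher}. So $\rank\cS\ge2d-1$ and $\srank\cS\ge2d$.
\end{proof}

\section{The case $\rS^3\C^5$}

In this section we identify a symmetric $3$-tensor over $\C$ with its cubic form $f$. Then
$\srank f$ is the least number of cubes of linear forms with sum $f$.

\begin{theo}\label{nine}
Every cubic form on $\C^5$ has symmetric rank at most $9$.
\end{theo}

The bound is attained by $x_1(x_1x_2+x_3^2+x_4^2+x_5^2)$, see \cite{CGV}. The proof removes
one variable by integrating a decomposition of a derivative. This is a known device, used for
instance in \cite{Jel,Li}.

For $p\ne0$ let $\partial_pf$ be the derivative of $f$ in the direction $p$. We call $p$
\emph{singular} if the gradient of $f$ vanishes at $p$. Equivalently, $p$ lies in the kernel
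of the quadratic form $\partial_pf$. Lines, planes and curves are understood projectively. We
use the following result on cubic surfaces.

\begin{theo}[{\cite[\S97]{Seg}, \cite[\S2]{Sei}}]\label{surf}
A cubic form $g$ on $\C^4$ has $\srank g\le7$. If $\srank g=7$, then in suitable coordinates
\[
g=x_1^2x_2+x_1x_3x_4+\varepsilon x_3^3,\qquad\varepsilon\in\{0,1\}.
\]
\end{theo}

The singular locus of this form consists of the line $x_1=x_3=0$ and, when $\varepsilon=0$,
the line $x_1=x_4=0$. Both pass through the point $o(g)=(0,1,0,0)$, and
$\partial_{o(g)}g=x_1^2$ has rank one.

\begin{lemma}\label{pencil}
Let $g$ be a cubic form on $\C^4$ with $\srank g=7$, and let $\ell\ne0$ be a linear form.
Suppose that $\srank(g+t\ell^3)=7$ for all but finitely many $t$. Then $\ell$ vanishes on a
line of singular points of $g$. In particular $\ell(o(g))=0$.
\end{lemma}

\begin{proof}
The restriction of $g$ to the affine space $\ell=1$ has finitely many critical values. So for
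general $t$ all singular points of $g+t\ell^3$ satisfy $\ell=0$, and they are then singular
points of $g$. By Theorem~\ref{surf} they include a line.
\end{proof}

\begin{lemma}\label{hankel}
Let $a_1a_2a_3a_4\ne0$ and $c\in\C$. The following forms have symmetric rank at most $9$:
\begin{gather}
a_1x_0x_1x_4+a_2x_0x_2x_3+a_3x_1^2x_3+a_4x_1x_2^2+cx_0^3,\label{h5}\\
a_1x_0x_2x_4+a_2x_0x_3^2+a_3x_1^2x_4+a_4x_1x_2x_3+cx_2^3.\label{h6}
\end{gather}
\end{lemma}

\begin{proof}
Let $h_m$ be the coefficient of $t^m$ in $(\sum_{k=0}^4t^kx_k)^3$. This polynomial has degree
$12$ in $t$. So for $m=5,6$
\[
h_m=\frac18\sum_{\zeta^8=1}\zeta^{-m}\Bigl(\sum_{k=0}^4\zeta^kx_k\Bigr)^3,
\]
and $\srank h_m\le8$. The monomials of $h_5$ are the first four in \eqref{h5}, and those of
$h_6$ are the five in \eqref{h6}. In each of the two displayed forms the exponent vectors of
the first four monomials are linearly independent. Hence rescaling the variables gives
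$a_1,\dots,a_4$ any prescribed nonzero values. The form then differs from $h_m$ by a multiple
of a cube.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nine}]
Suppose that $\srank f\ge10$. Recall that a binary cubic has symmetric rank at most $3$, and
that it has symmetric rank $2$ if its roots are distinct.

\medskip\noindent
\emph{Step 1: $\rank\partial_pf\ge2$ for every $p\ne0$.}
If $\partial_pf=0$, then $f$ is a form on $\C^5/\C p$ and $\srank f\le7$. Suppose that
$\partial_pf=\ell^2\ne0$. If $\ell(p)\ne0$, then $f-\ell^3/(3\ell(p))$ is a form on
$\C^5/\C p$ and $\srank f\le8$. So $\ell(p)=0$. Choose a linear form $z$ with $z(p)=1$. Then
$g=f-z\ell^2$ is a form on $\C^5/\C p$, and
\[
f=(z-t\ell)\ell^2+(g+t\ell^3).
\]
Hence $\srank(g+t\ell^3)=7$ for all $t$. By Lemma~\ref{pencil}, $\ell$ vanishes on a singular
line $u=v=0$ of $g$. Therefore $f$ lies in the ideal $(u,v)^2=(u^2,v^2,(u+v)^2)$. So $f$ is a
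sum of three binary cubics, and $\srank f\le9$, a contradiction.

\medskip\noindent
\emph{Step 2: if $\rank\partial_pf\le3$, then $p$ is singular.}
Suppose that $m=\rank\partial_pf\le3$ and that $p$ is not in the kernel of $\partial_pf$. Write
$\partial_pf$ as a sum of squares of $m$ independent linear forms. They do not all vanish at
$p$, and after a general transformation in $\mathrm{SO}_m(\C)$ none of them does. Thus
\[
\partial_pf=3\sum_{k=1}^mc_kw_k^2,\qquad w_k(p)=1,\quad c_k\ne0 .
\]
Then $g=f-\sum_kc_kw_k^3$ is a form on $\C^5/\C p$. Hence $m=3$ and $\srank g=7$.

For $k=2,3$ and all but finitely many $t$, the binary cubic
$c_1w_1^3+c_kw_k^3-t(w_1-w_k)^3$ has distinct roots. For these $t$ the form $f$ is the sum of
$g+t(w_1-w_k)^3$ and three cubes. Since $w_1-w_k$ is a linear form on $\C^5/\C p$,
Lemma~\ref{pencil} shows that it vanishes at $o(g)$. Lift $o(g)$ to a vector $o\in\C^5$ with
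$w_1(o)=0$. Then $w_2(o)=w_3(o)=0$, and $\partial_of=\partial_og$ has rank one. This
contradicts Step 1.

A quadratic form whose restriction to a hyperplane has rank at most $1$ has rank at most $3$.
So Step 2 gives:
\begin{equation}\label{crit}
\text{if $\partial_pf$ has rank at most $1$ on some hyperplane, then $p$ is singular.}
\end{equation}

\medskip\noindent
\emph{Step 3: there is no line of singular points.}
Otherwise there are coordinates $u,v,w,z_1,z_2$ in which
\[
f=z_1q_1(u,v,w)+z_2q_2(u,v,w)+h(u,v,w).
\]
Write $e_u,\dots,e_{z_2}$ for the corresponding basis vectors. By Step 1 every nontrivial
combination of $q_1,q_2$ has rank at least $2$. The determinant vanishes on some member of
this pencil, so some member has rank exactly $2$.

We claim that the vertex of each member of rank $2$ is a zero of the whole pencil. Take this
member to be $q_1=uv$, with vertex $e_w$. If $q_2(e_w)\ne0$, complete the square to get
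$q_2=w^2+q(u,v)$. For $p=e_w+te_{z_1}$, the restriction of $\partial_pf$ to $w=0$ is
$(\partial h/\partial w)(u,v,0)+tuv$. It has rank at most $1$ for a suitable $t$. But
$(\partial f/\partial z_2)(p)=1$, contrary to \eqref{crit}. This proves the claim.

We may therefore assume that
\[
q_1=uv,\qquad q_2=w(\beta u+\gamma v)+\alpha u^2+\varepsilon v^2 .
\]
If $\beta=\gamma=0$, the pencil consists of binary forms and has a member of rank at most $1$.
If $\beta\gamma\ne0$, it contains
$(w+\alpha u/\beta+\varepsilon v/\gamma)(\beta u+\gamma v)$, whose vertex is not a zero of
$uv$. Both are impossible. After exchanging $u,v$ if necessary, and changing $w$, we have
$q_2=uw+\varepsilon v^2$. By rescaling we may assume $\varepsilon\in\{0,1\}$.

Put $b=h(0,v,w)=b_0w^3+b_1vw^2+b_2v^2w+b_3v^3$ and $p=e_w+te_{z_2}$. The restriction of
$\partial_pf$ to $u=0$ is
\begin{equation}\label{restr}
3b_0w^2+2b_1vw+(b_2+t\varepsilon)v^2 .
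\end{equation}
Moreover $(\partial f/\partial w)(p)=3b_0$ and
$(\partial f/\partial u)(p)=t+(\partial h/\partial u)(e_w)$. So $p$ is nonsingular for general
$t$, and for every $t$ if $b_0\ne0$.

Let $\varepsilon=0$. Then a linear change of $v,w$ can be compensated by a change of
$z_1,z_2$. Some directional derivative of the binary cubic $b$ has rank at most $1$, and we
may assume that it is $\partial b/\partial w$. Then \eqref{restr} has rank at most $1$ for
all $t$, contrary to \eqref{crit}.

Let $\varepsilon=1$. If $b_0\ne0$, then \eqref{restr} has rank one for some $t$. If
$b_0=b_1=0$, it has rank at most one for all $t$. By \eqref{crit} we conclude that
$b_0=0\ne b_1$. The ideal $(q_1,q_2)$ contains $u^2v$, $uv^2$, $uvw$, $u^2w$, $v^3$ and
$uw^2+v^2w$. So modulo this ideal
\[
h\equiv cu^3+b_1v(w+\kappa v)^2
\]
for some $c,\kappa\in\C$. Taking $w+\kappa v$ as the new coordinate $w$ preserves the pencil
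$\spn(uv,uw+v^2)$. The part of $h$ lying in the ideal is absorbed by adding linear forms in
$u,v,w$ to $z_1,z_2$. We arrive at
\[
f=z_1uv+z_2(uw+v^2)+b_1vw^2+cu^3 .
\]
This is \eqref{h5} with $(x_0,\dots,x_4)=(u,v,w,z_2,z_1)$, so Lemma~\ref{hankel} gives a
contradiction.

\medskip\noindent
\emph{Step 4: conclusion.}
Symmetric $5\times5$ matrices of rank at most $3$ form a cone of codimension $3$. Hence the
set of $p\in\PP^4$ with $\rank\partial_pf\le3$ contains an irreducible curve $\Gamma$. By
Step 2 all points of $\Gamma$ are singular, and by Step 3 it is not a line. On a secant line
of $\Gamma$ the cubic $f$ has two double zeros. So $f$ vanishes on the secant variety of
$\Gamma$. There are three cases.

Suppose that $\Gamma$ spans a plane $u=v=0$. Then $f$ vanishes on this plane, and
$f\equiv uq+vq'$ modulo $(u,v)^2$, where $q,q'$ are quadratic forms in the other three
coordinates. Both vanish on $\Gamma$, so they are linearly dependent. By Step 3 they are not
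both zero. After a change of $u,v$ we have $q'=0\ne q$. Take $p$ in the plane with
$q(p)\ne0$. Then $p$ is nonsingular, while the restriction of $\partial_pf$ to $u=0$ is a
multiple of $v^2$. This contradicts \eqref{crit}.

Suppose that $\Gamma$ spans a hyperplane $u=0$. Its secant variety is the whole hyperplane,
so $f=uq$. The set $u=q=0$ consists of singular points and contains a line. This contradicts
Step 3.

Suppose that $\Gamma$ spans $\PP^4$. By the general position theorem
\cite[Ch.~III, \S1]{ACGH}, a general hyperplane meets $\Gamma$ in $\deg\Gamma\ge4$ points, any
four of which are independent. A cubic on $\C^4$ which is singular at five such points is
zero. Indeed, singularity at the coordinate points gives $\sum_ia_i\prod_{j\ne i}x_j$, and
singularity at $(1,1,1,1)$ gives $\sum_{i\ne j}a_i=0$ for all $j$, so all $a_i=0$. As $f$ does
not vanish on a general hyperplane, $\deg\Gamma=4$. So $\Gamma$ is a rational normal quartic.
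In suitable coordinates its secant variety is the irreducible hypersurface defined by
\[
\det[x_{i+j}]_{i,j=0}^2=x_0x_2x_4-x_0x_3^2-x_1^2x_4+2x_1x_2x_3-x_2^3 .
\]
Thus $f$ is a multiple of this form, which is of type \eqref{h6}. Lemma~\ref{hankel} gives
the final contradiction.
\end{proof}

\section{Symmetric tensors over $\C$}

Let $\mu(d,m)$ be the largest symmetric rank in $\rS^d\C^m$. We have:
\begin{enumerate}
\item $\mu(d,1)=1$, and $\mu(d,2)\le d$ by Theorem~\ref{binary};
\item $\mu(3,3)=5$ and $\mu(3,4)=7$, by \cite[\S\S96--97]{Seg} and \cite[\S2]{Sei};
\item $\mu(3,5)\le9$, by Theorem~\ref{nine};
\item $\mu(4,3)=7$, by \cite{Kle,DeP}.
\end{enumerate}
In each of these cases
\begin{equation}\label{mu}
\mu(d,m)\le(d-1)(m-1)+1 .
\end{equation}
The next theorem contains part 3 of Theorem~\ref{main}.

\begin{theo}\label{complex}
Let $\cS\in\rS^d\C^n$. Each of the following conditions implies $\srank\cS=\rank\cS$:
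\begin{enumerate}
\item $d=3$ and $e(\cS)\le4$, or $d=4$ and $e(\cS)\le5$;
\item $d=3$ and $n\le5$, or $d=4$ and $n\le3$;
\item $d=3$ and $\rank\cS\le10$, or $d=4$ and $\rank\cS\le9$;
\item $d=3$ and $\srank\cS\le11$, or $d=4$ and $\srank\cS\le10$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $\cS\ne0$ and apply Corollary~\ref{sum} with $s=1$. In cases 1 and 2 we have $n_a\le5$
for $d=3$, and $n_a\le3$ for $d=4$. This follows from \eqref{excess} in case 1, and from
$n_a\le n$ in case 2. By \eqref{mu},
\[
\srank\cS_a\le(d-1)(n_a-1)+1\le\rank\cS_a
\]
for all $a$, which proves these two cases.

Now suppose that $\rank\cS<\srank\cS$. If $d=3$, cases 1 and 2 give $e(\cS)\ge5$ and
$\rank A(\cS)\ge6$, so $\rank\cS\ge11$. If $d=4$, they give $e(\cS)\ge6$ and
$\rank A(\cS)\ge4$, so $\rank\cS\ge10$. This proves cases 3 and 4.
\end{proof}

Together with \cite{Lov}, this shows that the least excess of a complex cubic with
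$\rank\cS<\srank\cS$ lies between $5$ and $28$. We do not know its value.

\section{Sharpness of the bounds}

\subsection{Theorem~\ref{blocks1} and the constant $d-3$}

Let $\F$ be infinite, $n\ge2$ and $r=(d-1)(n-1)+1$. Choose distinct $t_0,\dots,t_r\in\F$ and
put $v_i=(1,t_i,\dots,t_i^{n-1})^\top$. The tensors $v_i^{\otimes(d-1)}$ span a space of
dimension $r$, and any $r$ of them are independent. So
$v_0^{\otimes(d-1)}=\sum_{i=1}^ra_iv_i^{\otimes(d-1)}$ with all $a_i\ne0$. Let
$\varepsilon_i=1$ for $i<n$ and $\varepsilon_i=0$ otherwise. Then
\[
\sum_{i=0}^{n-1}v_i^{\otimes d}=\sum_{i=1}^r(a_iv_0+\varepsilon_iv_i)\otimes v_i^{\otimes(d-1)},
\]
and this tensor has unfolding rank $n$. The subsum over $B$ on the right is symmetric only if
$\sum_{i\in B}a_iv_i^{\otimes(d-1)}$ is a multiple of $v_0^{\otimes(d-1)}$, that is, only if
$B=\emptyset$ or $B=[r]$. So equality occurs in Theorem~\ref{blocks1} for all $d$ and $n$.

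Next let $x,y$ be a basis of $\C^2$. The tensor
$\sum_{j=0}^{d-1}x^{\otimes j}\otimes y\otimes x^{\otimes(d-1-j)}$ corresponds to the monomial
$x^{d-1}y$, whose symmetric rank is well known to be $d$. By Theorem~\ref{binary} its rank is
$d$. So it has excess $d-2$ and a minimal decomposition with no symmetric term. Hence $d-3$ is
optimal in part 1 of Theorem~\ref{main}.

\subsection{The field with three elements}\label{small}

Let $x,y$ be a basis of $\F_3^2$, and let
\begin{align*}
\cS&=x\otimes x\otimes(x+y)+x\otimes y\otimes x+y\otimes x\otimes x\\
&=x^{\otimes3}-y^{\otimes3}-(y+x)^{\otimes3}-(y-x)^{\otimes3}.
\end{align*}
Then $\rank A(\cS)=2$ and $\rank\cS\le3$. Up to scalars, the four cubes above are the only
symmetric tensors of rank one, and they form a basis of $\rS^3\F_3^2$. Hence $\srank\cS=4$.
Thus for $d=3$ the hypothesis $|\F|\ge4$ in part 2 of Theorem~\ref{main} is needed, and the
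case $d=|\F|=3$ has to be excluded from \cite[Theorems 1.1 and 4.1]{Fri16}.

\subsection{The constant $2d-5$}

\begin{theo}
Let $q=4^k$ with $k\ge1$, let $d=q/2+1$, and let $\F$ be the field with $q=2d-2$ elements.
There is $\cS\in\rS^d\F^3$ with $\rank\cS\le\rank A(\cS)+2d-4$ and $\rank\cS<\srank\cS$.
\end{theo}

\begin{proof}
Let $\K$ be the cubic extension of $\F$, and identify $\F^3$ with the $\F$-dual of $\K$. For
$\lambda\in\K\setminus\{0\}$ define
\[
\cS_\lambda(a_1,\dots,a_d)=\Tr_{\K/\F}(\lambda a_1\cdots a_d).
\]
Over $\K$ we have $\cS_\lambda=\sum_\sigma\sigma(\lambda)\,\sigma^{\otimes d}$, where $\sigma$
runs through the three $\F$-automorphisms of $\K$. These are linearly independent, so
$\rank A(\cS_\lambda)=3$.

We bound the rank by the classical method of evaluation and interpolation. Represent each
$a_j$ by a polynomial of degree at most $2$ in a generator of $\K$. The product of $d-1$ such
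polynomials has degree at most $q$. It is a linear function of its values at the $q$ points of
$\F$ and of its coefficient of degree $q$. Each of these $q+1$ quantities is a product of
linear functionals of $a_1,\dots,a_{d-1}$. Hence $\rank\cS_\lambda\le q+1=2d-1$. It remains to
find $\lambda$ with $\srank\cS_\lambda>2d-1$.

Suppose that $\cS_\lambda=\sum_{i=1}^rc_i\ell_i^{\otimes d}$ with
$r=\srank\cS_\lambda\le2d-1$. For nonzero $a_1,\dots,a_{d-1}$ the functional
$\cS_\lambda(a_1,\dots,a_{d-1},\cdot)$ is nonzero. So the points $\ell_i\in\PP^2(\F)$ cannot
be covered by $d-1$ lines defined over $\F$. Therefore $r=2d-1$, and no three of the $\ell_i$
are collinear.

Adjoin the three points $\sigma\in\PP^2(\K)$. A line defined over $\F$ contains none of them.
Each $\ell_i$ has the form $\sum_\sigma\sigma(b)\sigma$ with $b\ne0$, so it lies on no line
through two of them. We thus have $2d+2$ points, no three collinear. Their $d$-th powers
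satisfy a linear relation with all coefficients nonzero. Hence a curve of degree $d$ through
all but one of the points contains the last one.

Let $\Gamma$ be the conic through $\ell_1,\dots,\ell_5$. It is smooth and defined over $\F$.
Suppose that one of the $2d+2$ points is not on $\Gamma$. Join the remaining $2d-4$ points in
pairs by $d-2$ lines. Together with $\Gamma$ they form a curve of degree $d$ missing exactly
that point, which is impossible. So all the points lie on $\Gamma$.

In suitable coordinates over $\F$, the conic $\Gamma$ is parametrized by $(1,t,t^2)$,
$t\in\PP^1$. The $\ell_i$ are all of its $q+1$ points over $\F$, and the points $\sigma$
correspond to the conjugates of some $\theta\in\K\setminus\F$. The group $\mathrm{PGL}_2(\F)$
acts on $\Gamma$ through linear maps of $\F^3$. It has order $q^3-q$ and acts freely on
$\K\setminus\F$, hence transitively. So we may assume that $\theta$ does not depend on
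$\lambda$. Any $2d+1$ points of $\Gamma$ have independent $d$-th powers, so the linear relation
above is unique up to a scalar. It follows that all $\cS_\lambda$ of symmetric rank at most
$2d-1$ are equivalent under $\mathrm{GL}_3(\F)$ and multiplication by scalars.

Since $q\equiv1\pmod3$, we can choose $\lambda\in\K$ which is not a cube. Suppose that both
$\cS_1$ and $\cS_\lambda$ have symmetric rank at most $2d-1$. Then
\[
\sum_\sigma\sigma(\lambda)\,\sigma^{\otimes d}=c\sum_\sigma(\sigma\circ g)^{\otimes d}
\]
for some nonzero $c\in\F$ and some invertible $\F$-linear map $g:\K\to\K$. On each side the
three vectors are independent, so the terms agree up to order by Kruskal's theorem
\cite[Lemma 2.2]{Fri16}. Evaluating at $(1,\dots,1)$ gives $\lambda=c\beta^d$ for some
$\beta\in\K$. Now $3$ divides $d$, and $c$ is a cube in $\K$ because $3$ divides $q^2+q+1$.
So $\lambda$ is a cube, a contradiction.
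\end{proof}

\end{document}
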